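\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A Quadratic Identity in Gaps]{Eigenvalue Bounds in Gaps from a
Quadratic Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C=A+B_+-B_-$, where $A$ is selfadjoint with a spectral gap and
$B_\pm\geq 0$. We give a short algebraic proof of the Hundertmark--Simon
bound on the number of eigenvalues of $C$ in the gap, in the sharper form
due to Pushnitski and to Frank--Simon. The proof completes a square in
$\ip{(C-a)u}{(C-b)u}$ and counts dimensions. It needs no compactness and
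extends to perturbations given by forms.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Below the spectrum of a selfadjoint operator, the eigenvalues created by a
perturbation are counted by the principle of Birman \cite{Bir} and
Schwinger \cite{Schw}, and the positive part of the perturbation can be
discarded by min-max. In a gap, eigenvalues can enter from both sides, so
neither part can be discarded. The customary way to count them, as in Klaus
\cite{Klaus} and Deift--Hempel \cite{DH}, is to introduce a coupling constant
and follow the eigenvalues as it varies. Hundertmark and Simon \cite{HS} used
this method to obtain a bound for perturbations of indefinite sign. The
purpose of this note is to derive their bound from a single identity.

We use the notation of \cite{HS}. Thus $E_\Omega(T)$ is a spectral projection
of the selfadjoint operator $T$,
\begin{equation}\label{1.1}
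\#(T\in\Omega)=\dim\ran E_\Omega(T)\in\{0,1,2,\dots,\infty\},
\end{equation}
and $\#(T>\alpha)$, $\#(T\geq\alpha)$ correspond to $\Omega=(\alpha,\infty)$,
$[\alpha,\infty)$. The main theorem of \cite{HS} is the following.

\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{T1.1}
Suppose that $A$ is selfadjoint and has no spectrum in the bounded interval
$(x,y)$, that $B_\pm\geq0$ are compact, and that $C=A+B_+-B_-$. If
$x<e_0<e_1=\frac12(x+y)$, then
\begin{equation}\label{1.2}
\#(C\in(e_0,e_1))\leq \#(B_+^{1/2}(e_0-A)^{-1}B_+^{1/2}\geq1)
+\#(B_-\geq\tfrac12(y-x)).
\end{equation}
\end{theorem}

It costs nothing to prove a stronger statement which treats $B_+$ and $B_-$
alike. In Section~\ref{s2}, we obtain Theorem~\ref{T1.1} from

\begin{theorem}\label{T1.2}
Suppose that $A$ is selfadjoint and has no spectrum in $[a,b]$, where $a<b$,
that $B_\pm\geq0$ are bounded, and that $C=A+B_+-B_-$. Put
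\begin{equation}\label{1.3}
K_+=B_+^{1/2}(a-A)^{-1}B_+^{1/2},\qquad
K_-=B_-^{1/2}(A-b)^{-1}B_-^{1/2}.
\end{equation}
Then
\begin{equation}\label{1.4}
\#(C\in(a,b))\leq\#(K_+>1)+\#(K_->1).
\end{equation}
\end{theorem}

The inequality \eqref{1.4} is known. For semibounded $A$ and form-compact
$B_\pm$, and up to the treatment of the endpoints, it was pointed out by
Pushnitski \cite{Push} and is Theorem~1.4 of Frank--Simon \cite{FS}, who used
it to prove critical Lieb--Thirring bounds in gaps. Our contribution is the
proof, so we recall what the earlier ones involve.

The argument in \cite{HS} follows eigenvalues from $A$ to $A+B_+$ and then
from $A+B_+$ to $C$, and removes the resolvent of $A+B_+$ from the resulting
estimate by cutting it into three spectral pieces. Pushnitski works with the
index of a pair of spectral projections. His deduction is brief once one has
the additivity and monotonicity of the index and a Birman--Schwinger
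principle for it; he proves the last of these by a block matrix congruence at
a single energy, a homotopy, and an approximation argument. Frank and Simon
count eigenvalue crossings and show, by finite-dimensional approximation or
by index theory, that the net count is independent of the order in which
$B_+$ and $B_-$ are switched on.

The proof below uses only the resolvent identity and the spectral theorem.
There is no coupling constant, intermediate operator, index, or limit, and no
form of the Birman--Schwinger principle is assumed. Two of its ideas are
classical. Detecting spectrum in $(a,b)$ by the sign of
$\ip{(C-a)u}{(C-b)u}$ is the device behind the Temple--Kato inequality
\cite{Tem,Kato}; for its use in counting eigenvalues in gaps, see
\cite[Section~3]{CSZ}. The closing dimension count is the one behind the
Weyl and Ky Fan inequalities; compare \cite[Proposition~2.1]{FS}. What joins
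them is the identity \eqref{2.2}, which we have not found in the literature.

In Section~\ref{s3}, we check that the same computation applies to forms. This
recovers the full statement of \cite[Theorem~1.4]{FS}, as well as
\cite[Theorem~3.1]{HS}. The applications to Schr\"odinger operators and Jacobi
matrices in \cite{HS,FS} combine these abstract bounds with resolvent
estimates for the particular operators, and we do not revisit those.

\section{The Bound in a Gap (Bounded Case)}\label{s2}

In this section we prove Theorems~\ref{T1.1} and \ref{T1.2}. Assume the
hypotheses of Theorem~\ref{T1.2}, and write $R_e=(A-e)^{-1}$ and $\ell=b-a$.
For $e\in[a,b]$, the equation $Cu=eu$ can be written as
$u+R_eB_+u-R_eB_-u=0$. We take the left side of this equation and move $e$ to
$a$ in the term with $B_+$ and to $b$ in the term with $B_-$.

\begin{proposition}\label{P2.1}
For $u\in D(C)=D(A)$, let $f_\pm=B_\pm^{1/2}u$ and
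\begin{equation}\label{2.1}
z=u+R_aB_+u-R_bB_-u\in D(A).
\end{equation}
Then
\begin{equation}\label{2.2}
\begin{split}
\ip{(C-a)u}{(C-b)u}&=\ip{(A-a)z}{(A-b)z}\\
&\quad+\ell\,\ip{f_+}{(1-K_+)f_+}+\ell\,\ip{f_-}{(1-K_-)f_-}.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $p=B_+u$ and $m=B_-u$. Since $(A-a)R_b=1+\ell R_b$ and
$(A-b)R_a=1-\ell R_a$,
\begin{equation}\label{2.3}
\begin{aligned}
(C-a)u&=(A-a)z+\ell R_bm,\\
(C-b)u&=(A-b)z+\ell R_ap.
\end{aligned}
\end{equation}
The inner product of these two vectors is $\ip{(A-a)z}{(A-b)z}$ plus $\ell$
times the sum of the three quantities
\begin{align}
\ip{(A-a)z}{R_ap}=\ip{z}{p}&=\ip{f_+}{(1-K_+)f_+}-\ip{R_bm}{p},\label{2.4}\\
\ip{R_bm}{(A-b)z}=\ip{m}{z}&=\ip{f_-}{(1-K_-)f_-}+\ip{m}{R_ap},\label{2.5}\\
\ell\,\ip{R_bm}{R_ap}&=\ip{R_bm}{p}-\ip{m}{R_ap}.\label{2.6}
\end{align}
Here \eqref{2.4} and \eqref{2.5} come from inserting $z=u+R_ap-R_bm$, and
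\eqref{2.6} is the resolvent identity $\ell R_bR_a=R_b-R_a$. On adding, the
terms containing both $m$ and $p$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $P_\pm=E_{(1,\infty)}(K_\pm)$. It suffices to show that the linear map
\begin{equation}\label{2.7}
\ran E_{(a,b)}(C)\to\ran P_+\oplus\ran P_-,\qquad
u\mapsto(P_+f_+,\,P_-f_-),
\end{equation}
is injective. Let $u$ be in its kernel; note that $u\in D(C)$ because $(a,b)$
is bounded. Since $P_\pm f_\pm=0$, the last two terms of \eqref{2.2} are
nonnegative. So is the first term on the right, because $(t-a)(t-b)>0$ for
$t\in\sigma(A)$. Hence
\[
0\leq\ip{(C-a)u}{(C-b)u}=\int_{(a,b)}(t-a)(t-b)\,d\mu_u(t),
\]
where $\mu_u$ is the spectral measure of $u$ for $C$. The integrand is
strictly negative, so $\|u\|^2=\mu_u((a,b))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Take $a=e_0$ and $b=e_1$, and let $\delta=y-e_1=\frac12(y-x)$. Since
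$(t-e_1)^{-1}\leq\delta^{-1}$ for $t\in\sigma(A)$, we have
$K_-\leq\delta^{-1}B_-$. By min-max, $\#(K_->1)\leq\#(B_->\delta)$. So
\eqref{1.4} gives \eqref{1.2}, even with $>$ in place of $\geq$ in both
counts on the right.
\end{proof}

\section{The Bound in a Gap (Relatively Bounded Case)}\label{s3}

Here we allow $B_\pm$ to be forms. Let $A$ be selfadjoint on $\calH$, let
$\calH_{+1}=D(|A|^{1/2})$ with the graph norm, and let
$\calH_{+1}\subset\calH\subset\calH_{-1}$ be the associated scale of spaces.
We also write $\ip{\cdot}{\cdot}$ for the pairing of $\calH_{+1}$ with
$\calH_{-1}$, in either order. For real $e\notin\sigma(A)$, the operator $A-e$
extends to an isomorphism of $\calH_{+1}$ onto $\calH_{-1}$, whose inverse we
still call $R_e$.

Let $G_\pm$ be bounded operators from $\calH_{+1}$ to Hilbert spaces
$\calK_\pm$, and let $B_\pm=G_\pm^*G_\pm\colon\calH_{+1}\to\calH_{-1}$. Every
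nonnegative form which is bounded on $\calH_{+1}$ has such a factorization:
take the square root of the operator representing it on $\calH_{+1}$. Let $C$
be a selfadjoint operator on $\calH$ with
\begin{equation}\label{3.1}
D(C)\subset\calH_{+1},\qquad Cu=Au+B_+u-B_-u\quad\text{for }u\in D(C),
\end{equation}
the equality being in $\calH_{-1}$. If $A$ is semibounded and $B_\pm$ are
form-compact, as in \cite{HS,Push,FS}, then the form sum obeys \eqref{3.1}.

\begin{theorem}\label{T3.1}
If \eqref{3.1} holds, $a<b$, and $[a,b]\cap\sigma(A)=\emptyset$, then
\eqref{1.4} holds with $K_+=-G_+R_aG_+^*$ and $K_-=G_-R_bG_-^*$.
\end{theorem}

\begin{proof}
The operators $K_\pm$ are bounded and selfadjoint. For $u\in D(C)$, let
$f_\pm=G_\pm u$, and define $p,m\in\calH_{-1}$ and $z\in\calH_{+1}$ as before.
Then \eqref{2.3} holds in $\calH_{-1}$. It shows that $(A-a)z\in\calH$, so
$z\in D(A)$ and every term in \eqref{2.3} lies in $\calH$.

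For fixed $z\in D(A)$, the first equality in each of
\eqref{2.4}--\eqref{2.6} holds for arbitrary $p,m\in\calH$, and so, by
continuity, for arbitrary $p,m\in\calH_{-1}$. The second equalities in
\eqref{2.4} and \eqref{2.5} again come from inserting the definition of $z$.
Thus \eqref{2.2} holds, and the map \eqref{2.7} is injective for the same
reason as before.
\end{proof}

For semibounded $A$, this gives an analog of \eqref{1.2} in each half of a
gap.

\begin{corollary}\label{C3.2}
Assume \eqref{3.1}. Suppose that $A$ has no spectrum in the bounded interval
$(x,y)$ and that $-\infty<q=\inf\sigma(A)\leq x$. Let $e_1=\frac12(x+y)$,
$\delta=\frac12(y-x)$, and $L_\pm=G_\pm R_{q-1}G_\pm^*$. For $x<e_0<e_1$,
\begin{equation}\label{3.2}
\#(C\in(e_0,e_1))\leq\#(-G_+R_{e_0}G_+^*>1)
+\#\Bigl(L_->\frac{\delta}{y-q+1}\Bigr),
\end{equation}
and for $e_1<e_0<y$,
\begin{equation}\label{3.3}
\#(C\in(e_1,e_0))\leq\#(G_-R_{e_0}G_-^*>1)
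+\#\Bigl(L_+>\frac{\delta}{x-q+1}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
The function $h(t)=(t-q+1)/(t-e_1)$ is negative and decreasing on $[q,x]$, and
positive and decreasing on $[y,\infty)$. So $h(x)\leq h(t)\leq h(y)$ for
$t\in\sigma(A)$, which means that, as forms on $\calH_{-1}$,
\[
-\frac{x-q+1}{\delta}\,R_{q-1}\leq R_{e_1}\leq\frac{y-q+1}{\delta}\,R_{q-1}.
\]
Now apply Theorem~\ref{T3.1} to $[e_0,e_1]$ or to $[e_1,e_0]$, and use
min-max.
\end{proof}

The bound \eqref{3.2} gives \cite[Theorem~3.1]{HS}. The bound \eqref{3.3}
plays the role of \cite[Theorem~3.2]{HS}, but, as in \cite{FS}, none of its
terms on the right involves both $B_+$ and $B_-$.

\end{document}
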